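\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}

\title{Differentiable roots and orders of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rainer's theorem on $C^p$-roots of curves of monic complex
polynomials. Its three cases follow from one formula, which expresses a root as a
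holomorphic function of a fractional power of the parameter and of the rescaled Taylor
remainders of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $I\subseteq\R$ be an open interval and $k\in\N\cup\{\infty\}$. By a
\emph{$C^k$-curve of polynomials} we mean a family
\begin{equation}\label{eq:P}
  P(t)(z)=z^n+\sum_{j=1}^n(-1)^ja_j(t)z^{n-j},\qquad a_j\in C^k(I,\C).
\end{equation}
It is \emph{$C^l$-solvable} if $P(t)(z)=\prod_j(z-\la_j(t))$ for some
$\la_1,\dots,\la_n\in C^l(I,\C)$. Solvability can fail because two roots meet to a
fractional order, as for $z^2-t$, or because they meet to infinite order, see
\cite{BBCP}. Positive results were obtained by Reichard \cite{Reichard} for radicals of
functions, by Alekseevsky, Kriegl, Losik, and Michor \cite{AKLM} for real-rooted
$C^\infty$-curves without infinite contact, and by Rainer \cite{RainerOmin} for
real-rooted curves with definable coefficients. The subject is surveyed in \cite{PR}.

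Answering a question of Bierstone, Rainer \cite{Rainer} treated general complex curves
whose roots have no infinite contact. He attached to $P$ rooted trees $T(P,t)$ and numbers
$\Ga(P)$, $\hat\Ga(P)$, $\ga(P)$, recalled in Section~\ref{sec:tree}, and proved:
\begin{itemize}
\item if all trees are good, then $C^{p+\Ga(P)}$-coefficients give $C^{p+\ga(P)}$-roots;
\item if all trees are fair, then $C^{\Ga(P)}$-coefficients give $C^{\ga(P)}$-roots;
\item if some tree is bad, then $C^{1+\hat\Ga(P)}$-coefficients give $C^{\ga(P)}$-roots.
\end{itemize}
His proof, the only one we know of, carries the regularity of the coefficients through an
iterated factorization of $P$. For this it develops a calculus of the functions $f$ such
that $t^pf$ is $C^m$, based on \cite{Spallek,Reichard}. Fair and bad trees need further
arguments, in which power substitutions are made and undone on each side of the origin.

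In this paper we prove the three statements together, see Theorem~\ref{main}. We make a
single substitution $z=\psi(t)+t^rw$ in the \emph{original} polynomial, with $\psi$ a
polynomial in some $t^{1/N}$, and treat the Taylor remainders of the coefficients as
independent variables. The residue theorem then gives a closed formula for a root, valid on
both sides of the origin, and its regularity is read off from that formula. The outcome,
Theorem~\ref{local}, does not mention trees: a root loses a number of derivatives determined
by its orders of contact with the other roots. The trees serve only to compute these orders.
We use nothing beyond calculus and elementary complex analysis. Theorem~\ref{local} can also
need far fewer derivatives than the third statement above, see Example~\ref{ex}.

The mechanism is already visible for $z^2-f(t)$, where $f$ is $C^k$,
$f=t^{2q}+o(t^{2q})$, and $k\ge2q$. Let $T$ be the Taylor polynomial of $f$ of order $k$ and
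put $v=t^{-2q}(f-T)$. The roots are $\pm t^q\sqrt{t^{-2q}T+v}$. Setting $v=0$ makes them
analytic and changes them by $o(|t|^{k-q})$. This error keeps its order under $k$
applications of $t\frac{d}{dt}$, so the roots are $C^{k-q}$.

The ingredients are classical. The substitution is that of the Newton--Puiseux method, which
was adapted to $C^\infty$-functions by Rychkov \cite[Ch.~3]{Rychkov}. Correcting an
approximate root after rescaling is the idea of Hensel's lemma and of Tougeron's implicit
function theorem \cite{Tougeron}. Averaging a group of roots by a contour integral is
standard in perturbation theory \cite[Ch.~II]{Kato}. Weighted derivatives $t^\nu f^{(\nu)}$
appear in \cite{Spallek,Reichard}, and the use of the functions $\Delta_s$ in
Lemma~\ref{count} follows \cite{Rainer}.

\subsection*{Notation and conventions}
We have $0\in\N$, and $\infty+x=\infty$ for $x\in\R$. Roots are counted with multiplicity
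unless they are called distinct. For a continuous germ $f$ at $0$, $m_0(f)$ is the supremum
of the $p\in\N$ such that $t^{-p}f$ extends continuously to $0$. A function is \emph{flat}
if it is $O(|t|^A)$ for every $A$; for continuous germs this means $m_0(f)=\infty$.

For $t<0$ and $\alpha\in\Q$ we put $t^\alpha:=|t|^\alpha\exp(\pi\mathrm{i}\alpha)$. A
\emph{Puiseux series} is a germ $h(t^{1/N})$ with $h$ holomorphic near $0\in\C$; it is a
\emph{Puiseux polynomial} if $h$ is a polynomial. We write $D:=t\frac{d}{dt}$, so that
$Dt^\alpha=\alpha t^\alpha$ for both signs of $t$.

\section{Preliminaries on polynomials}

\subsection{Orders of contact}\label{contact}
Let $P$ be a germ at $0$ of a $C^0$-curve of polynomials. We say that $P$ \emph{has orders
of contact} if for small $t>0$ its roots can be numbered $\la_1(t),\dots,\la_n(t)$ so that
each difference $\la_i-\la_j$ either satisfies
\[
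  \la_i-\la_j=u_{ij}t^{c_{ij}}+o(t^{c_{ij}})\quad(t\downarrow0),
  \qquad u_{ij}\ne0,\quad c_{ij}\in\Q_{\ge0},
\]
or is flat, in which case $c_{ij}:=\infty$. The $\la_i$ need not be continuous. The relation
$c_{ij}=\infty$ is an equivalence relation on the indices, and we speak of its
\emph{classes}. Let $\rho_i$ be the largest finite number among $0,c_{i1},\dots,c_{in}$, and
put
\[
  G_i:=\sum_{j=1}^n\min\{c_{ij},\rho_i\}\ \ge\ \rho_i .
\]
If the class of $i$ is $\{i\}$, then $G_i-\rho_i=\sum_{j\ne i}c_{ij}$ is the order of
$\partial_zP$ along $\la_i$.

\subsection{The set $E^{(\infty)}(P)$}
For $1\le s\le n$ the symmetric expression
\[
  \Delta_s:=\sum_{i_1<\dots<i_s}\ \prod_{a<b}(\la_{i_a}-\la_{i_b})^2
\]
in the roots is a continuous function of $t$. The largest $s$ with $\Delta_s(t)\ne0$ is the
number of distinct roots of $P(t)$. A point lies in $E^{(\infty)}(P)$ if the last nonzero
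germ among $\Delta_1,\dots,\Delta_n$ at that point is flat there.

\begin{lemma}\label{count}
Suppose that $P(t)$ and $P(-t)$ have orders of contact, with $s^+$ and $s^-$ classes, and
that $0\notin E^{(\infty)}(P)$. Then $P(t)$ has at most $\max\{s^+,s^-\}$ distinct roots for
all $t$ near $0$.
\end{lemma}

\begin{proof}
If $s>\max\{s^+,s^-\}$, then on either side of $0$ every term of $\Delta_s$ has a flat
factor, so $\Delta_s$ is flat. Hence the last nonzero germ has index at most
$\max\{s^+,s^-\}$.
\end{proof}

\begin{lemma}\label{glue}
Let $l\in\N\cup\{\infty\}$. If $P$ is $C^l$-solvable near each point of $I$, then it is
$C^l$-solvable on $I$.
\end{lemma}

\begin{proof}
Choose points $\dots<t_{-1}<t_0<t_1<\cdots$ tending to the ends of $I$ such that there is a
$C^l$-tuple $\la^\nu$ of roots on each $(t_{\nu-1},t_{\nu+1})$. The interval
$(t_\nu,t_{\nu+1})$ is covered by the finitely many relatively closed sets
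$\{\la^\nu=\tau\la^{\nu+1}\}$, where $\tau$ runs through the permutations. So one of these
sets has an interior point $x_\nu$. Permuting the tuples successively, outward from
$\nu=0$, we achieve $\la^\nu=\la^{\nu+1}$ near $x_\nu$ for all $\nu$. Now use $\la^\nu$ on
$[x_{\nu-1},x_\nu]$.
\end{proof}

\section{Clusters of roots}

Each $D^\nu$ is a linear combination of the operators $t^\mu(\frac{d}{dt})^\mu$ with
$\mu\le\nu$, and conversely. So, if $f$ is $C^k$ off $0$, then as $t\to0$
\begin{equation}\label{eq:D}
  D^\nu f=o(|t|^\alpha)\ \text{ for all }\nu\le k
  \quad\Longleftrightarrow\quad
  f^{(\nu)}=o(|t|^{\alpha-\nu})\ \text{ for all }\nu\le k.
\end{equation}
The next lemma contains the only derivative estimate for roots that we need.

\begin{lemma}\label{cluster}
Let $P$ be a germ at $0$ of a $C^k$-curve of polynomials, $k\in\N$. Let $\psi$ be a Puiseux
polynomial and $r,g\in\Q_{\ge0}$ with $g\le k$. Suppose that, coefficientwise in $w$,
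\begin{equation}\label{eq:Q}
  t^{-g}P(t)\big(\psi(t)+t^rw\big)\to Q(w)\qquad(t\downarrow0),
\end{equation}
where $Q\ne0$ has a zero of order $e\ge1$ at $0$ and no other zero in $|w|\le\ep$.

Then, for small $t\ne0$ of either sign, $P(t)$ has exactly $e$ roots in the disk
$|z-\psi(t)|<\ep|t|^r$. These roots, the \emph{cluster}, are $\psi(t)+o(|t|^r)$. Their mean
is $b=\phi+f$, where $\phi=\psi+o(|t|^r)$ is a Puiseux series, $f$ is as smooth as $P$ off
$0$, and
\[
  D^\nu f=o(|t|^{k-g+r}),\qquad 0\le\nu\le k.
\]
If $r$ and $g$ are integers and $\psi$ is a polynomial, then $\phi$ is a power series.
\end{lemma}

\begin{proof}
Write $P(t)(z)=T(t,z)+\sum_{j=1}^nR_j(t)z^{n-j}$, where $T$ is the Taylor polynomial of
order $k$ in $t$, and put $v(t):=t^{-g}(R_1(t),\dots,R_n(t))$. By Taylor's theorem,
$R_j^{(\nu)}=o(|t|^{k-\nu})$ for $\nu\le k$. So \eqref{eq:D} gives
\begin{equation}\label{eq:v}
  D^\nu v=o(|t|^{k-g}),\quad 0\le\nu\le k;\qquad\text{in particular } v(t)\to0.
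\end{equation}
Let $N$ be the least common denominator of $r$, $g$, and the exponents of $\psi$. Then
$\psi(t)+t^rw=Z(t^{1/N},w)$ for a polynomial $Z(\si,w)$, and the left side of \eqref{eq:Q}
equals $F(t^{1/N},v(t),w)$ for both signs of $t$, where
\[
  F(\si,y,w):=\si^{-Ng}\,T\big(\si^N,Z(\si,w)\big)+\sum_{j=1}^ny_jZ(\si,w)^{n-j}.
\]
By \eqref{eq:Q} and \eqref{eq:v}, the first term tends to $Q(w)$ as $\si\downarrow0$, so it
contains no negative power of $\si$. Thus $F$ is a polynomial, and $F(0,0,w)=Q(w)$.

By Rouch\'e's theorem, for $(\si,y)$ near $0\in\C\times\C^n$ the polynomial
$F(\si,y,\cdot)$ has exactly $e$ zeros in $|w|<\ep$, and they tend to $0$ with $(\si,y)$.
Their mean is the holomorphic function
\[
  W(\si,y)=\frac1{2\pi\mathrm{i}\,e}\int_{|w|=\ep}w\,
  \frac{\partial_wF(\si,y,w)}{F(\si,y,w)}\,dw,\qquad W(0,0)=0.
\]
This proves the assertions on the cluster, and shows that
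\begin{equation}\label{eq:b}
  b(t)=\psi(t)+t^r\,W\big(t^{1/N},v(t)\big).
\end{equation}
Put $\phi:=\psi+t^rW(t^{1/N},0)$, which is a power series if $N=1$. Writing
$W(\si,y)-W(\si,0)=\sum_jy_jW_j(\si,y)$ with $W_j$ holomorphic, we get
\[
  f=b-\phi=t^r\sum_{j=1}^nv_j(t)\,W_j\big(t^{1/N},v(t)\big).
\]
For $\nu\le k$ the functions $D^\nu t^{1/N}$ and $D^\nu v$ are bounded. By the chain rule,
so are the $D^\nu$-derivatives of $W_j(t^{1/N},v(t))$. The Leibniz rule and \eqref{eq:v}
now give the estimate for $f$.
\end{proof}

\begin{theorem}\label{local}
Let $k,l\in\N\cup\{\infty\}$. Let $P$ be a germ at $0$ of a $C^k$-curve of polynomials which
has orders of contact, with $s$ classes. Suppose that $P(t)$ has at most $s$ distinct roots
for all $t$ near $0$, and that
\begin{enumerate}
\item[(i)] $G_i\le k$ and $l\le k-G_i+\rho_i$ for all $i$;
\item[(ii)] every finite $c_{ij}\le l$ is an integer.
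\end{enumerate}
Then $P$ is $C^l$-solvable near $0$.
\end{theorem}

\begin{proof}
First let $k<\infty$; note that $l\le k$. Call a Puiseux series \emph{$l$-integral} if all
its exponents $\le l$ are integers.

\smallskip\noindent\textbf{Finding $\psi$.}
Fix $i$. We claim that for every finite $r\in\{0,c_{i1},\dots,c_{in}\}$ there is an
$l$-integral Puiseux polynomial $\psi$, with exponents $\le r$, such that
\[
  \la_i=\psi+o(t^r)\qquad(t\downarrow0).
\]
For $r=0$ take the limit of $\la_i=\frac1n\big(a_1+\sum_j(\la_i-\la_j)\big)$. Suppose that
$\psi$ has been found for $r$. Put $g:=\sum_j\min\{c_{ij},r\}\le G_i$ and
$e:=\#\{j:c_{ij}>r\}\ge1$. Passing to the limit in each factor $\psi+t^rw-\la_j$, we obtain
\eqref{eq:Q} with
\[
  Q(w)=w^e\prod_{j:\,c_{ij}<r}u_{ij}\prod_{j:\,c_{ij}=r}(w+u_{ij}).
\]
So Lemma~\ref{cluster} applies, and for $t>0$ the cluster consists of the $\la_j$ with
$c_{ij}>r$. The series $\phi$ is again $l$-integral. For $r>l$ this follows from
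$\phi=\psi+o(|t|^r)$. For $r\le l$ it holds because $\psi$ is a polynomial and $r,g$ are
integers, by (ii).

If $r<\rho_i$, let $r'$ be the smallest $c_{ij}>r$. Then $g+e(r'-r)\le G_i\le k$, whence
$k-g+r\ge r'$ and $b=\phi+o(t^{r'})$. Moreover
\[
  \la_i-b=\frac1e\sum_{j:\,c_{ij}>r}(\la_i-\la_j)=ut^{r'}+o(t^{r'})
\]
for some $u\in\C$. By (ii), $\phi+ut^{r'}$ is $l$-integral, and dropping its terms of order
$>r'$ proves the claim for $r'$.

\smallskip\noindent\textbf{Regularity.}
Let $\psi_i$ and $b_i=\phi_i+f_i$ be the functions belonging to $r=\rho_i$, where $g=G_i$.
The series $\phi_i$ is a polynomial plus a series with exponents $>l$. By (i) and
Lemma~\ref{cluster}, $b_i$ is therefore a polynomial plus a function $h$ with
$D^\nu h=o(|t|^l)$ for $\nu\le l$. By \eqref{eq:D}, $h^{(\nu)}(t)\to0$ as $t\to0$ for all
$\nu\le l$. So $b_i$ extends to a $C^l$-function near $0$.

\smallskip\noindent\textbf{The $b_i$ are the roots.}
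Choose one index from each class. For two chosen indices $i\ne j$ we have
$c_{ij}\le\min\{\rho_i,\rho_j\}$, so the Puiseux polynomial $\psi_i-\psi_j$ has lowest term
$u_{ij}t^{c_{ij}}$. Hence the $s$ clusters are disjoint, for both signs of $t$. Their sizes
are those of the classes and add up to $n$. Since there are at most $s$ distinct roots, the
roots in each cluster coincide, and so they equal their mean $b_i$. Thus the $b_i$, repeated
according to these sizes, parameterize the roots for small $t\ne0$, and by continuity also
at $t=0$.

\smallskip
Now let $k=\infty$. The polynomial $\psi_i$ is determined by $\la_i$, so the germ $b_i$ is
the same whichever large finite class we use above. It is therefore $C^{l'}$ at $0$ for every
finite $l'\le l$, and it is $C^\infty$ on a fixed punctured neighborhood, by \eqref{eq:b}.
Hence it is $C^l$.
\end{proof}

\section{Rainer's trees}\label{sec:tree}

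We recall the definitions of \cite[Section~4]{Rainer} and compare them with the orders of
contact. No derivatives are involved in the comparison.

\subsection{The tree $T(P,0)$}
Let $P$ be a germ at $0$ of a $C^0$-curve of polynomials of degree $n$. If $P(0)$ has only
one distinct root, put
\[
  \overline P(t)(z):=P(t)\big(z+\tfrac1na_1(t)\big),\qquad
  m:=\min_j\frac{m_0(a_j(\overline P))}{j}.
\]
If $m<\infty$, the limits
\[
  Q^\pm(z):=\lim_{t\downarrow0}t^{-nm}\,\overline P(\pm t)(t^mz)
\]
exist, and $P$ is called \emph{strict} if they differ from $z^n$. In that case $m>0$, and
each $Q^\pm$ has at least two distinct roots, because its roots have sum $0$. The tree
$T(P,0)$ records the following recursion.
\begin{enumerate}
\item[(S)] If $P(0)$ has several distinct roots, split $P=\prod_\mu P_\mu$ by grouping the
  roots of $P(t)$ according to their limits at $0$. Continue with each $P_\mu$.
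\item[(R)] If $m\in\N$ and $P$ is strict, continue with the rescaled polynomial
  $P_{(m)}(t)(z):=t^{-nm}\overline P(t)(t^mz)$.
\item[(B)] If $m\in\Q\setminus\N$ and $P$ is strict, stop; this is a \emph{bad leaf}. Put
  $P^{\pm,N}(t):=\overline P(\pm t^N)$, where $N$ is the denominator of $m$.
\item[(F)] If $m=\infty$, stop. This includes the case $n=1$.
\end{enumerate}
The tree is \emph{admissible} if every polynomial met with $m<\infty$ is strict. An
admissible tree is \emph{bad} if it has a bad leaf and \emph{good} otherwise. It is
\emph{fair} if $Q^+$ and $Q^-$ have only simple roots at every bad leaf; so good trees are
fair.

\subsection{Associated integers}
For admissible trees one defines recursively:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
 & \Ga_0(P) & \hat\Ga_0(P) & \ga_0(P)\\ \hline
\text{(S)} & \max_\mu\Ga_0(P_\mu) & \max_\mu\hat\Ga_0(P_\mu) & \text{see below}\\
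\text{(R)} & nm+\Ga_0(P_{(m)}) & nm+\hat\Ga_0(P_{(m)}) & m+\ga_0(P_{(m)})\\
\text{(B)} & \lceil nm\rceil & \max_\pm\hat\Ga_0(P^{\pm,N}) & \lfloor m\rfloor\\
\text{(F)} & 0 & 0 & 0
\end{array}
\]
In case (S),
\[
  \ga_0(P):=\begin{cases}
    \Ga_0(P)-\max_\mu\big(\Ga_0(P_\mu)-\ga_0(P_\mu)\big) & \text{if $T(P,0)$ is good},\\
    \min_\mu\ga_0(P_\mu) & \text{if $T(P,0)$ is bad}.
  \end{cases}
\]
The number $\hat\Ga_0(P)$ is defined when the trees of all the polynomials $P^{\pm,N}$ which
arise are admissible as well. The recursion ends: $P^{\pm,N}$ falls under (R) with exponent
$Nm$, $P_{(m)}$ falls under (S), and (S) lowers the degree. We have $\Ga_0\le\hat\Ga_0$,
with equality for good trees.

Translating the parameter gives $T(P,t)$, $\Ga_t$, $\hat\Ga_t$, and $\ga_t$. For a curve on
$I$ one puts $\Ga(P):=\sup_t\Ga_t(P)$, $\hat\Ga(P):=\sup_t\hat\Ga_t(P)$, and
\begin{equation}\label{eq:ga}
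  \ga(P):=\min\Big\{\inf_{T(P,t)\text{ good}}\big(\Ga(P)-\Ga_t(P)+\ga_t(P)\big),\
  \inf_{T(P,t)\text{ bad}}\ga_t(P)\Big\}.
\end{equation}

\begin{remark}
In \cite{Rainer} admissibility also requires enough derivatives at each step; omitting this
only weakens our hypotheses. The integers are described there both vertex by vertex and by
the recursion above. We follow the recursion, as does the proof in \cite{Rainer}. (The vertex
formula for $\ga_t$ on good trees contains a misprint: it gives $3$ instead of $1$ for
$z^2-t^2$.)
\end{remark}

\begin{lemma}\label{tree}
Suppose either that $T(P,0)$ is fair and $K:=\Ga_0(P)$, or that $\hat\Ga_0(P)$ is defined
and $K:=\hat\Ga_0(P)$. Then $P(t)$ and $P(-t)$ have orders of contact, and for both of them:
\begin{enumerate}
\item[(a)] $G_i\le K$;
\item[(b)] $G_i-\rho_i\le K-\ga_0(P)$;
\item[(c)] every finite $c_{ij}\notin\N$ exceeds $\ga_0(P)$, and there is no such $c_{ij}$
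  if $T(P,0)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
We go through the rows of the table, by induction.

(F) The coefficients $a_j(\overline P)$ are flat, hence so are the roots of $\overline P$.
All $c_{ij}$ are infinite, and $G_i=\rho_i=0$.

(S) Roots of different factors have order of contact $0$, so $G_i$ and $\rho_i$ can be
computed in the factor containing $\la_i$. Both $K$ and $K-\ga_0$ are at least as large for
$P$ as for any factor, and $\ga_0(P)\le\ga_0(P_\mu)$ if $T(P,0)$ is bad.

(R) Passing from $P_{(m)}$ to $P$ adds the integer $m$ to every $c_{ij}$. Since $P_{(m)}(0)$
has two distinct roots, each $i$ has a finite $c_{ij}$. So $\rho_i$ and $\ga_0$ increase by
$m$, while $G_i$ and $K$ increase by $nm$.

(B) Under the first assumption, the roots of $\overline P(\pm t)$ are $t^m(w_i+o(1))$, where
the $w_i$ are the pairwise distinct roots of $Q^\pm$. So $c_{ij}=m$ for $i\ne j$, and
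$G_i=nm\le K$. Under the second, the orders of contact of $P(\pm t)$ are those of
$P^{\pm,N}$ divided by $N$, so $G_i\le K/N$. This gives (a). In both cases all $c_{ij}\ge m$,
and each $i$ has some $c_{ij}=m$ because $Q^\pm$ has two distinct roots. As
$m>\lfloor m\rfloor=\ga_0(P)$, we obtain (c) and $\rho_i>\ga_0(P)$, hence (b).
\end{proof}

\section{Differentiable roots of complex polynomials}

We can now deduce the main theorem of \cite{Rainer}.

\begin{theorem}\label{main}
Let $p\in\N\cup\{\infty\}$, and let $P$ be a $C^{p+\Ga(P)}$-curve of polynomials on $I$ with
$E^{(\infty)}(P)=\emptyset$.
\begin{enumerate}
\item If every $T(P,t)$ is good, then $P$ is $C^{p+\ga(P)}$-solvable.
\item If every $T(P,t)$ is fair, then $P$ is $C^{\ga(P)}$-solvable.
\item If some $T(P,t)$ is bad and $P$ is $C^{1+\hat\Ga(P)}$, then $P$ is
  $C^{\ga(P)}$-solvable.
\end{enumerate}
\end{theorem}

\begin{proof}
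By Lemma~\ref{glue} it suffices to work near one point, say $0$. In the three cases let
$(k,l,K)$ be, respectively,
\[
  \big(p+\Ga(P),\,p+\ga(P),\,\Ga_0(P)\big),\quad
  \big(\Ga(P),\,\ga(P),\,\Ga_0(P)\big),\quad
  \big(\hat\Ga(P),\,\ga(P),\,\hat\Ga_0(P)\big).
\]
Then $P$ is $C^k$, $k\ge K$, and Lemma~\ref{tree} applies. Moreover
\[
  l\le k-K+\ga_0(P).
\]
Indeed, if $T(P,0)$ is good, this follows from \eqref{eq:ga}, since $K=\Ga_0(P)$ and
$\Ga(P)\le\hat\Ga(P)$. If $T(P,0)$ is bad, we are not in case (1), and \eqref{eq:ga} gives
$l\le\ga_0(P)$. So (a) and (b) of Lemma~\ref{tree} imply condition (i) of
Theorem~\ref{local}, and (c) implies (ii), for both $P(t)$ and $P(-t)$. By
Lemma~\ref{count}, one of these two germs has at least as many classes as it has distinct
roots at any nearby point. Theorem~\ref{local}, applied to that germ, completes the proof.
\end{proof}

\begin{remark}
As in \cite{Rainer}, statement (3) presupposes that $\hat\Ga(P)$ is defined, and our proof
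uses only that $P$ is $C^{\hat\Ga(P)}$. If one instead computes $\hat\Ga_t(P)$ from the
table without testing strictness, then the extra derivative in (3) makes every step strict,
so that reading is covered too. Indeed, the factors in (S) are as smooth as their product and
(R) costs $nm$ derivatives, so each polynomial $S$ which occurs is $C^{1+\hat\Ga_0(S)}$.
The table gives $\hat\Ga_0(S)\ge m\deg S$ whenever $m<\infty$. Finally, a $C^\kappa$-germ $a$
with $m_0(a)<\kappa$ satisfies $t^{-m_0(a)}a|_{t=0}\ne0$, by Taylor's theorem.
\end{remark}

\section{An example}

Whether the hypothesis of Theorem~\ref{main}(3) is optimal was left open in \cite{Rainer}.
The number $\hat\Ga$ measures contact after the power substitutions, whereas $G_i$ measures
it in the original parameter, and the difference can be large.

\begin{example}\label{ex}
Let $P(t)(z)=(z^2-t^3)^2-f(t)$, where $f$ is $C^7$ and $f=t^7+o(t^7)$. Here $m=\frac32$ and
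$Q^\pm=(z^2\mp1)^2$, so $T(P,0)$ is bad and not fair, and $\ga_0(P)=1$. The polynomials
$P^{\pm,2}$ are rescaled with exponent $3$ and then split into two quadratic factors with
exponent $1$. Thus $\hat\Ga_0(P)=4\cdot3+2\cdot1=14$, and Theorem~\ref{main}(3) asks for
$C^{15}$-coefficients.

For $t>0$ the roots are $\pm t^{3/2}\big(1\pm\frac12t^{1/2}+o(t^{1/2})\big)$, with
independent signs. Each has orders of contact $\frac32,\frac32,2$ with the other three, so
$\rho_i=2$ and $G_i=7$. By Theorem~\ref{local}, $C^7$-coefficients already give $C^1$-roots
near $0$. There are no $C^2$-roots, since a difference of two $C^2$-functions cannot have
exact order $t^{3/2}$ along a sequence $t\downarrow0$.
\end{example}

\begin{thebibliography}{10}

\bibitem{AKLM}
D.~Alekseevsky, A.~Kriegl, M.~Losik, and P.~W. Michor,
\emph{Choosing roots of polynomials smoothly},
Israel J. Math. \textbf{105} (1998), 203--233.

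\bibitem{BBCP}
J.-M. Bony, F.~Broglia, F.~Colombini, and L.~Pernazza,
\emph{Nonnegative functions as squares or sums of squares},
J. Funct. Anal. \textbf{232} (2006), 137--147.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{PR}
A.~Parusi\'nski and A.~Rainer,
\emph{Perturbation theory of polynomials and linear operators}, arXiv:2308.01299.

\bibitem{RainerOmin}
A.~Rainer, \emph{Smooth roots of hyperbolic polynomials with definable coefficients},
Israel J. Math. \textbf{184} (2011), 157--182.

\bibitem{Rainer}
A.~Rainer, \emph{Differentiable roots, eigenvalues, and eigenvectors},
Israel J. Math. \textbf{201} (2014), 99--122; arXiv:1211.4124.

\bibitem{Reichard}
K.~Reichard, \emph{Roots of differentiable functions of one real variable},
J. Math. Anal. Appl. \textbf{74} (1980), 441--445.

\bibitem{Rychkov}
V.~S. Rychkov, \emph{Estimates for oscillatory integral operators},
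Ph.D. thesis, Princeton University, 2002; arXiv:math/0204269.

\bibitem{Spallek}
K.~Spallek, \emph{Abgeschlossene Garben differenzierbarer Funktionen},
Manuscripta Math. \textbf{6} (1972), 147--175.

\bibitem{Tougeron}
J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\end{thebibliography}

\end{document}
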